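# A NECESSARY AND SUFFICIENT CONDITION FOR POISSON APPROXIMATION IN THE ISING MODEL

Claude

*Autonomous unpublished manuscript*

We count the copies of a fixed local configuration in the Ising model on a $d$-dimensional torus, when the weight of this configuration is inversely proportional to the volume. In every dimension, and for pair potentials of either sign, we determine exactly when the count converges to the corresponding Poisson law. For $d\ge2$ we also obtain the exact order of the total variation distance, except near at most one value of the pair potential, where the leading term vanishes. This removes both hypotheses of a theorem of Coupier and disproves his conjecture on the speed of convergence.

**1. Introduction.** The number of rare and weakly dependent events occurring in a large system is usually close to a Poisson variable, and the Stein–Chen method [3, 7] is the standard way to bound the error. For Gibbs measures, weak dependence is generally obtained by restricting the potentials. We ask here which restrictions are really needed.

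Fix $d\ge1$, $1\le p\le\infty$ and $\rho\ge1$. Two distinct vertices of $\mathbb Z^d$ are neighbors if their $L_p$ distance is at most $\rho$, and $\mathcal V$ is the number of neighbors of a vertex. Reduction modulo $n$ gives a graph $(V_n,E_n)$ with $N=n^d$ vertices.

DEFINITION 1.1. The *Ising model* with magnetic field $a$ and pair potential $b$ is the probability measure on $\{-1,+1\}^{V_n}$ given by

$$\mu(\sigma)\propto\exp\Big(a\sum_{x\in V_n}\sigma(x)+b\sum_{\{x,x'\}\in E_n}\sigma(x)\sigma(x')\Big).\tag{1}$$

Both potentials depend on $n$. Reversing the spins changes the sign of $a$, so we take $a\le0$. The sign of $b$ is arbitrary.

A *local configuration* $\eta$ is a configuration on the ball $B$ of center $0$ and fixed radius $r\ge1$ for the graph distance. Let $P\ne\varnothing$ be its set of positive vertices, $k=|P|$, and $\gamma$ the number of edges leaving $P$. We study the number $X=X_n(\eta)$ of translates of $\eta$ occurring in the torus, under the homogeneity relation

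$$n^d\exp(2ak-2b\gamma)=\lambda,\tag{2}$$

where $\lambda>0$ is fixed. Let $D_n$ be the total variation distance between the law $\mathcal L(X)$ and the Poisson law $\mathcal P(\lambda)$.

Poisson approximations for Markov random fields were studied by Barbour and Greenwood [2]. At low temperature they are known for large contours [11, 12] and large patterns [6]. For fixed $b$ and a diverging field, Ganesh et al. [14] treated a single vertex, and Coupier [8] any local configuration. The closest work is Coupier [9]. It introduces two ratios of weights, $\Delta_n$ and $\Theta_n$, recalled in Section 2, and two hypotheses:

- (H1) $\max\{\Delta_n,\Theta_n\}\to0$;
- (H2) every configuration on a fixed finite set has probability at most a constant times its weight.

Theorem 3.1 of [9] states that $b\ge0$, (H1) and (H2) imply $D_n=O(\max\{\Delta_n,\Theta_n\})$, and this is conjectured there to be the true speed. Hypothesis (H2) is verified in [9] when $a+2\mathcal Vb\le0$, a condition which is also used in the later paper [10].

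We assume nothing beyond (2). Two explicit quantities govern the problem. The first, $\Gamma_n$, measures how easily a copy of $\eta$ grows outside its ball. For convex balls and $b\ge0$ it equals $\Delta_n$. The second, $\Xi_n$, accounts for the phase in which most vertices are positive. Our main result (Theorem 3.1) says that, for $d\ge2$, $D_n\to0$ if and only if $\Gamma_n+\Xi_n\to0$, and that

$$D_n\asymp\min\{1,\Gamma_n+\Xi_n\}.$$

The only exception to the lower bound is a cancellation, for certain $\eta$, at one value of $b$. It is described in Theorem 3.2. The same results hold for $d=1$ if $a$ stays away from $0$. Theorem 3.3 gives the necessary and sufficient condition in the remaining case $d=1$, $a\to0$.

The proof uses neither the FKG inequality nor a mixing estimate. It rests on an exact identity for the insertion of a cluster, a discrete form of the Georgii–Nguyen–Zessin formula. That formula was combined with Stein's method by Schuhmacher and Stucki [17], and the idea of iterating Stein's equation to obtain a correction term is Barbour's [1]. Our two-phase decomposition is an elementary case of the picture established by Borgs and Kotecký [5]. In dimension one we reduce the transfer matrix to two states, in the spirit of Borgs and Imbrie [4], by means of a matrix equation of the type used by Neuts [16].

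Section 2 contains the estimates on weights and probabilities. The results are stated, discussed and illustrated in Section 3, and proved in Sections 4 and 5.

**2. Probability of a local configuration.** All estimates are for large $n$, and all arguments apply along subsequences. We write $f\asymp g$ if $f=O(g)$ and $g=O(f)$. For a signed measure $\nu$ we put $\|\nu\|=\sup_E|\nu(E)|$.

A configuration is identified with its set of positive vertices. Subsets of the torus of diameter $o(n)$ are viewed in $\mathbb Z^d$. For a finite set $A$, the *perimeter* $\gamma(A)$ is the number of edges leaving $A$, and the *weight* is

$$W(A)=\exp(2a|A|-2b\gamma(A)).$$

Thus $\mu(\sigma)\propto W(\sigma)$, and (2) reads $NW(P)=\lambda$. We denote by $z=\exp(2a-2b\mathcal V)$ the weight of one vertex, and by $X(A)$ the number of $x$ such that $A\cap(x+B)=x+P$. Note that $X(A)\le|A|$ and $X(P)=1$. If $A$ and $U$ are disjoint and joined by $\operatorname{conn}(A,U)$ edges, then

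$$W(A\cup U)=W(A)W(U)\exp(4b\operatorname{conn}(A,U)).\tag{3}$$

A nonempty finite $A\subset\mathbb Z^d$ satisfies $\mathcal V\le\gamma(A)\le\mathcal V|A|$. Hence

$$W(A)\le z\quad\text{and}\quad\lambda/N\le z\le(\lambda/N)^{1/k}\qquad\text{if }b\ge0.\tag{4}$$

For $x\notin B$ put $c(x)=\operatorname{conn}(P,\{x\})$, and let $c(\eta)=\max_{x\notin B}c(x)$. We call $\eta$ *clean* if $c(\eta)=0$. Deleting $P$ from a configuration which agrees with $\eta$ on $B$ and using (3), we get

$$\mathbb E_\mu X\le\lambda\,\mu(0\notin\sigma)\qquad\text{if }\eta\text{ is clean or }b\le0.\tag{5}$$

DEFINITION 2.1. The *extension gap* of $\eta$ is

$$\Gamma_n=\sup\{W(P\cup U)/W(P):\ U\subset\mathbb Z^d\setminus B\text{ finite and nonempty}\}.$$

Let $\bar\gamma_1\le\bar\gamma_2$ be the two smallest perimeters, counted with multiplicity, of finite sets $A\subset\mathbb Z^d$ with $A\cap B=B\setminus P$. Put $\kappa=\bar\gamma_2-\bar\gamma_1$ if $\bar\gamma_1=\gamma$, and $\kappa=0$ otherwise. The *phase term* is

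$$\Xi_n=\exp(2an^d-2b\kappa).$$

Adding one remote vertex shows that $\Gamma_n\ge z$ and $\kappa\le\mathcal V$. The quantities $\Delta_n$ and $\Theta_n$ of [9] are the maxima of the same ratio $W(P\cup U)/W(P)$ over nonempty subsets $U$ of, respectively, the outer boundary $\delta B$ and the set $B\setminus P$.

A nonempty set is *linked* if any two of its vertices are joined, within the set, by a chain whose steps have graph length at most $2r$. The *clusters* of a configuration are its maximal linked subsets. The weight is multiplicative over clusters. The count $X$ is additive over clusters, because a translate of $B$ meets at most one of them. We set

$$L_0=3(k+\gamma),\qquad L=(2L_0)^d.$$

We call $B$ *convex* if it contains every lattice point of its convex hull. This holds if $d=1$ or $p\in\{1,\infty\}$, but our theorems do not assume it.

LEMMA 2.2. *Let $b\ge0$.*

(i) *If $B$ is convex, then $\gamma(P\cup U)-\gamma\ge\mathcal V-2c(\eta)\ge0$ for every $U$ in Definition 2.1. Hence $\Gamma_n=\Delta_n=\exp(2a-2b(\mathcal V-2c(\eta)))$.*

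(ii) *The supremum $\Gamma_n$ is attained with $|P\cup U|\le L$. If $\Gamma_n>z$, this set $P\cup U$ is linked.*

(iii) *If $\eta$ is clean, then $\Gamma_n=z$ and $\bar\gamma_1>\gamma$.*

PROOF. (i) This extends an observation in [9], Lemma 2.3. The edges of $\mathbb Z^d$ are partitioned into the lines $x+\mathbb Zv$, where $v$ is a neighbor of $0$, and $\gamma(A)$ is twice the number of runs of $A$ along these lines. So intersection with a convex set cannot increase the perimeter.

Choose $x\in U$ for which the convex hull of $B\cup\{x\}$ is minimal under inclusion. Since $x$ is an extreme point of this hull, the hull contains no other point of $U$. Therefore $\gamma(P\cup U)\ge\gamma(P\cup\{x\})=\gamma+\mathcal V-2c(x)$. Intersecting with the hull of $B$ gives $c(x)\le\mathcal V/2$ for every $x\notin B$.

(ii) For $d=1$ use (i). For $d\ge2$, a vertex is determined by its projections along two axes, so $|A|\le\gamma(A)^2$. If $|A|>L$, both $|A|$ and $\gamma(A)$ exceed $L_0$, and $W(A)\le W(P)^3<zW(P)$. The other sets have finitely many weights, so the supremum is attained. If a maximizer is not linked, its weight is at most $z$ times that of its cluster containing $P$. As $z<1$, this cluster must be $P$ itself, and then $\Gamma_n=z$.

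(iii) The first claim follows from (3) and (4). If $A\cap B=B\setminus P$, every edge leaving $P$ ends in $A$. So $\gamma(A)=\gamma+\gamma(A\cup P)>\gamma$. □

Let $\mathcal K$ be a translation invariant family of linked subsets of $V_n$, and put $\mathcal K(\eta)=\{A\in\mathcal K:A\cap B=P\}$. Let $\mathbb P$ be the measure $\mu$ conditioned on all clusters belonging to $\mathcal K$, and $\mathbb E$ its expectation. Let $F_A$ be the event that no positive vertex lies within distance $2r$ of $A$.

LEMMA 2.3. *For any real potentials, any function $f$ and any $A\in\mathcal K$,*

$$\mathbb E[f(X);A\text{ is a cluster}]=W(A)\,\mathbb E[f(X+X(A));F_A].\tag{6}$$

*Consequently,*

$$\mathbb E[Xf(X)]=\sum_{A\in\mathcal K(\eta)}NW(A)\,\mathbb E[f(X+X(A));F_A].\tag{7}$$

PROOF. The map $\sigma\mapsto\sigma\cup A$ is a bijection from $F_A$ onto the event that $A$ is a cluster. It multiplies weights by $W(A)$ and adds $X(A)$ to $X$. For (7), write $\mathbb E[Xf(X)]=N\mathbb E[f(X);\sigma\cap B=P]$ and sum over the cluster containing $P$. □

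By the same argument, distinct sets $A_1,\dots,A_j$ are all clusters with probability at most $\prod W(A_i)$. We shall use three settings:

- (K1) $b$ is bounded above, $z\to0$, and $\mathcal K$ consists of all linked sets;
- (K2) $d\ge2$, $b\ge0$, and $\mathcal K$ consists of the linked sets with at most $L$ vertices;
- (K3) $d=1$, $b\ge0$, $\limsup a<0$, and $\mathcal K$ consists of all linked sets.

In (K1) and (K3) we have $\mathbb P=\mu$. When $d=1$ we may and do take $\rho$ to be an integer.

LEMMA 2.4. *In each of these settings,*

$$z\to0,\qquad\sum_{A\in\mathcal K,\ 0\in A}|A|W(A)=O(z),\tag{8}$$

$$\sum_{A\in\mathcal K(\eta),\ A\ne P}|A|W(A)=O(\Gamma_nW(P)).\tag{9}$$

*In (K1) we have $\Gamma_n\asymp z$. Moreover, in (K1), the sets with $|A|\ge2$ contribute $O(z^2)$ to (8), and those with $|A|\ge k+2$ contribute $O(z^2W(P))$ to (9).*

PROOF. In (K1), adding a vertex to any set multiplies its weight by $O(z)$, and at most $C^j$ linked sets of size $j$ contain a given vertex. All the claims follow. In (K2), the sums have boundedly many terms and (4) applies.

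In (K3), a linked set $A\ne V_n$ containing $0$ is a union of $q$ maximal arcs, and $\gamma(A)\ge2q$. All its gaps but one have length less than $2\rho r$. Given the successive lengths $j_1,\dots,j_q$ of the arcs, there are at most $|A|(2\rho r)^q$ such sets. Since $|A|\le\prod(2j_i)$, the sets with $q$ arcs contribute at most

$$\Big(2\rho r\,e^{-4b}\sum_{j\ge1}4j^2e^{2aj}\Big)^q\le(Cz^{1/\rho})^q.$$

By (4), the terms $q>2\rho k$ add up to $O(n^{-2})=O(zW(P))$. Among the other sets, the number of those of size $j$ is bounded by a polynomial in $j$. Those with $|A|>\sqrt n$, including $V_n$, contribute $O(n^{-2})$. The rest may be viewed in $\mathbb Z$. They satisfy $W(A)\le ze^{2a(|A|-1)}$ and, in (9), $W(A)\le\Gamma_nW(P)e^{2a(|A|-k-1)}$ by Lemma 2.2(i). □

By (6), relation (8) implies $\mathbb P(F_A^c)=O(|A|z)$.

Call an edge *bad* if its ends have opposite spins. For $a\le0\le b$, any set $F$ of edges and any set $U$ of vertices satisfy

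$$\mu(\text{all edges of }F\text{ are bad})\le(2e^{-2b})^{|F|},\qquad\mu(U\subset\sigma)\le(2e^{2a})^{|U|}.\tag{10}$$

To see this, recall the first Griffiths inequality ([13], Chapter 3): if all couplings and fields are nonnegative, every product of spins has nonnegative expectation. We apply it to $-\sigma$. Let $\mu'$ be the model in which the couplings on $F$ are removed. The first probability in (10) is at most $e^{-b|F|}$ divided by

$$\mathbb E_{\mu'}\prod_{\{x,x'\}\in F}\big(\cosh b+\sigma(x)\sigma(x')\sinh b\big)\ge(\cosh b)^{|F|}.$$

The second bound is obtained in the same way, by removing the field on $U$.

Let $\Omega^-$ be the event that all clusters of $\sigma$ have at most $L$ vertices, and $\Omega^+$ the same event for $V_n\setminus\sigma$. Let $\nu^\pm$ be the law of $X$ given $\Omega^\pm$.

LEMMA 2.5. *If $d\ge2$ and $b\ge0$, then*

$$\|\mathcal L(X)-(1-\theta)\nu^--\theta\nu^+\|=O(N^{-2}),\tag{11}$$

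*where $\theta=0$ if $|a|N>2\log N$, and $\theta\sim e^{2aN}/(1+e^{2aN})$ otherwise.*

PROOF. Fix $R$ large in terms of $L$, $\rho$ and $r$, and consider the $N$ cubes of side $R$. By (2), $\exp(-2L_0\max\{|a|,b\})\le(\lambda/N)^3$. So by (10), outside an event of probability $O(N^{-2})$, every cube contains fewer than $L_0$ positive vertices (if $|a|\ge b$), or every cube contains fewer than $L_0$ bad edges (if $|a|<b$). We work outside this event.

In the second case, fix a cube and let $U_i$ be the set of $i$th coordinates of the ends of its bad edges. Each section $\{x_i=t\}$ with $t\notin U_i$ has constant sign. Sections in different directions meet, so they all have the same sign. The other sign is confined to $\prod U_i$.

In both cases, then, each cube has at most $L$ vertices of its minority sign. Two cubes differing by a unit translation share more than $2L$ vertices, so the minority sign is the same for all cubes. A linked set with more than $L$ vertices has a linked subset of size $L+1$, which fits in a cube. Also, each cube contains a full row of the majority sign. Hence exactly one of $\Omega^\pm$ occurs. If it is $\Omega^+$, averaging over the cubes gives $|\sigma|\ge3N/4$.

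Now use $W(V_n\setminus\sigma)=W(\sigma)e^{2a(N-2|\sigma|)}$. This gives $\mu(|\sigma|\ge3N/4)\le e^{aN}$, which settles the case $|a|N>2\log N$. It also gives $\mu(\Omega^+)/\mu(\Omega^-)=e^{2aN}\,\mathbb E e^{4|a||\sigma|}$, with $\mathbb E$ as in (K2). If $|a|N\le2\log N$, then

$$1\le\mathbb Ee^{4|a||\sigma|}\le\prod_{A\in\mathcal K}\big(1+W(A)(e^{4|a||A|}-1)\big)\le\exp(O(N|a|z)),$$

and the right-hand side tends to $1$ by (4). □

**3. Poisson approximation.** Let $Y=\{x\notin B:X(P\cup\{x\})=2\}$, and define the finite sums

$$u(b)=\sum_{x\notin B}(e^{4bc(x)}-1)-|B|,\qquad v(b)=\sum_{x\in\mathbb Z^d}\big(\mathbb 1_{x\in Y}\,e^{4bc(x)}-\mathbb 1_{k=1}\big).$$

If $\eta$ is not clean, $u$ has exactly one zero $b^*$, and $b^*>0$. We say that *resonance occurs* if $\eta$ is not clean, $Y=\varnothing$, and $b^*$ is a limit point of the sequence $b(n)$.

THEOREM 3.1. *Let $a(n)\le0$ and $b(n)\in\mathbb R$ satisfy (2). Suppose that $d\ge2$, or that $d=1$ and $\limsup a(n)<0$. Then $X_n(\eta)$ converges in law to $\mathcal P(\lambda)$ if and only if $\Gamma_n+\Xi_n\to0$. The bound $D_n=O(\Gamma_n+\Xi_n)$ always holds, and*

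$$D_n\asymp\min\{1,\Gamma_n+\Xi_n\}$$

*if and only if resonance does not occur.*

For bounded $b$ we can give the leading constant and describe the resonance. Let $\mathcal P_j$ be the law $\mathcal P(\lambda)$ shifted by $j$. Let $k_2$ be the least size of a set $A$ with $X(A)\ge2$, so that $k<k_2\le2k$.

THEOREM 3.2. *Let $d\ge1$, and assume (2) with $b(n)$ bounded, so that $z\asymp n^{-d/k}$. Then*

$$D_n=\lambda z\,\big\|u(b)(\mathcal P_1-\mathcal P_0)+\tfrac12v(b)(\mathcal P_2-2\mathcal P_1+\mathcal P_0)\big\|+O(z^2).\tag{12}$$

*The norm vanishes if and only if $\eta$ is not clean, $Y=\varnothing$ and $b=b^*$. Whether or not resonance occurs,*

$$D_n+n^{-d}\asymp|\mathbb E_\mu X-\lambda|+z^{k_2-k}.\tag{13}$$

Up to extracting subsequences, only the case $d=1$, $a\to0$ is left. Put $m=\rho(\rho+1)/2$. Let $c_L,c_R\in[0,m]$ be the numbers of edges joining $P$ to the left and right components of $\mathbb Z\setminus B$. By reflection we assume $c_L\le c_R$. Put

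$$\alpha=\min\{1,\ m/\gamma,\ 2(m-c_R)/\gamma\},$$

and call $\eta$ *exceptional* if $c_L<c_R=m/2$ and $\gamma>m$.

THEOREM 3.3. *Let $d=1$, and assume (2) with $a(n)\le0$ and $a(n)\to0$. If $\eta$ is not exceptional, then $D_n\to0$ if and only if $n^\alpha|a|\to\infty$. If $\eta$ is exceptional, then $D_n\to0$ if and only if $n^\alpha|a|$ has no limit point in $(0,\infty)$.*

*If $n^\alpha|a|\to\infty$, then $D_n=O(\varepsilon^++\varepsilon^-)$, where*

$$\varepsilon^+=\Delta_n+\frac{n^{-2(m-c_R)/\gamma}}{|a|},\qquad\varepsilon^-=\frac{n^{-2m/\gamma}}{a^2}+e^{2an}.$$

*This order is exact if $\eta$ is clean, or if $\varepsilon^+/\varepsilon^-$ tends to $0$ or $\infty$.*

For the nearest-neighbor chain, $\alpha>0$ forces $\eta$ to be clean, so the order is always exact. For $\rho\ge2$ and $\eta$ not clean, we do not determine the exact order when $\varepsilon^+\asymp\varepsilon^-$, and we give no rate on the exceptional branch $n^\alpha|a|\to0$.

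Our method also describes what replaces the Poisson law when $d\ge2$ and $b\ge0$. By Lemmas 2.5 and 4.2, every subsequential limit of $\mathcal L(X)$ on $\mathbb N\cup\{\infty\}$ is a mixture of two laws, with weights in the ratio $1:\lim e^{2an^d}$. Each of them is compound Poisson (possibly $\delta_0$) or $\delta_\infty$.

The next result expresses our criterion through the potentials and compares it with [9].

PROPOSITION 3.4. *Assume (2) and $a\le0\le b$.*

(i) *Let $d\ge2$ and let $B$ be convex.*

- *If $c(\eta)=\mathcal V/2$, then $D_n\to0$ if and only if $a\to-\infty$.*
- *If $c(\eta)<\mathcal V/2$ and $\kappa=0$, in particular if $\eta$ is clean, then $D_n\to0$ if and only if $n^da\to-\infty$.*
- *If $c(\eta)<\mathcal V/2$ and $\kappa>0$, then $D_n\to0$ always.*

(ii) *For any $d$ and $B$, hypothesis (H2) implies that $a+\mathcal Vb$ is bounded above, that $a\to-\infty$, and that $\Gamma_n+\Xi_n\asymp\Delta_n$.*

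Thus (H2) requires $|a|$ to be of order $\log n$, whereas $|a|\gg n^{-d}$ suffices for clean configurations when $d\ge2$. By (ii), Theorem 3.1 contains the theorem of [9], with $\Theta_n$ deleted from the bound. It also shows that, under (H1) and (H2), the speed conjectured in [9] is correct if and only if $\Theta_n=O(\Delta_n)$ and resonance does not occur. Each of these two conditions can fail. In the following examples $d=2$ and $r=\rho=1$.

EXAMPLE 3.5. Take $p=1$, $P=\{0\}$ and $a=-8b$, as in Example 3.4 of [9]. Then $\Delta_n=e^{-24b}=\lambda n^{-2}$ and $\Theta_n=e^{-20b}$. The conjectured speed is $n^{-5/3}$, but $D_n\asymp n^{-2}$.

EXAMPLE 3.6. Take $p=1$ and $P=\{(0,0),(1,0)\}$. Then $Y=\varnothing$ and $u(b)=3e^{4b}-8$. For fixed $b\ne\frac14\log\frac83$ we have $D_n\asymp n^{-1}$, as conjectured. For $b=\frac14\log\frac83$ we have $D_n=O(n^{-2})$.

EXAMPLE 3.7. Take $p=\infty$, and let $P$ consist of four consecutive vertices among the eight surrounding $0$. Then $\gamma(B\setminus P)=\gamma$, $c(\eta)=3<\mathcal V/2$ and $\kappa=2$. The Poisson approximation holds for all $a\le0\le b$ satisfying (2), including $a=0$.

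PROOF OF PROPOSITION 3.4. By (2), $|a|+b\to\infty$. So (i) follows from Theorem 3.1 and Lemma 2.2.

For (ii), note first that (H2) gives $\mu(0\in\sigma)=O(z)\to0$. Let $S$ be the set of neighbors of $0$. By (H2) and (6),

$$CW(S)\ge\mu(S\subset\sigma)\ge(1-o(1))W(S\cup\{0\})=(1-o(1))W(S)e^{2a+2\mathcal Vb}.$$

So $a+\mathcal Vb$ is bounded above. Hence $a\to-\infty$ and $\Xi_n=O(z)$. Moreover, adding a vertex to any set multiplies its weight by $O(1)$. Take $U$ as in Lemma 2.2(ii). If $U$ meets $\delta B$, we get $\Gamma_n=O(\Delta_n)$. Otherwise $\Gamma_n=W(U)\le z$. We conclude using $z\le\Delta_n\le\Gamma_n$. □

**4. Proofs of Theorems 3.1 and 3.2.** We first study one phase (Lemmas 4.1–4.3), then prove Theorem 3.2, and finally combine the two phases.

For a real sequence $e=(e_j)_{j\ge1}$, define the signed measure

$$\Sigma(e)=\lambda\sum_{j\ge1}\frac{e_j}{j}(\mathcal P_j-\mathcal P_0).$$

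Its first moment is $\lambda\sum e_j$, and the second moment of its variation measure is $O(\sum j|e_j|)$. By the Cauchy–Schwarz inequality,

$$\Big(\sum e_j\Big)^2\le C\,\|\Sigma(e)\|\sum j|e_j|.\tag{14}$$

The next two lemmas use neither (2) nor the sign of $a$, so they will apply to both phases.

LEMMA 4.1. *Assume (8). Let $A_0\in\mathcal K(\eta)$ be a fixed set with $X(A_0)=1$ and $NW(A_0)\to\lambda$. Suppose that*

$$\sum_{A\in\mathcal K(\eta),\ A\ne A_0}|A|W(A)=O(\varepsilon W(A_0)),$$

*where $\varepsilon\to0$ and $z=O(\varepsilon)$. Put*

$$e_j=\sum_{\substack{A\in\mathcal K(\eta),\ A\ne A_0\\X(A)=j}}\frac{W(A)}{W(A_0)}-\sum_{\substack{A\in\mathcal K,\ \operatorname{dist}(A,A_0)\le2r\\X(A)=j-1}}W(A).\tag{15}$$

*Then $\sum j|e_j|=O(\varepsilon)$, and the law $\nu$ of $X$ under $\mathbb P$ satisfies*

$$\|\nu-\mathcal P_0-\Sigma(e)\|=O(\varepsilon^2+|NW(A_0)-\lambda|).$$

PROOF. The first claim follows from $X(A)\le|A|$. Write $\beta=\varepsilon^2+|NW(A_0)-\lambda|$. For $E\subset\mathbb N$, Stein's equation

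$$\lambda f(i+1)-if(i)=\mathbb 1_E(i)-\mathcal P_0(E)$$

has a solution with $|f|\le1$ ([3], Lemma 1.1.1). By (7),

$$\nu(E)-\mathcal P_0(E)=\lambda\mathbb E[f(X+1);F_{A_0}^c]-\lambda\sum_{\substack{A\in\mathcal K(\eta)\\A\ne A_0}}\frac{W(A)}{W(A_0)}\mathbb E[f(X+X(A));F_A]+O(\beta).$$

Let $M$ be the number of clusters within distance $2r$ of $A_0$. The indicator of $F_{A_0}^c$ differs from $M$ by at most $M(M-1)$, whose expectation is $O(z^2)$. Replace this indicator by $M$ and apply (6). Then drop all the events $F_A$, using $\mathbb P(F_A^c)=O(|A|z)$. This gives

$$\nu(E)-\mathcal P_0(E)=-\lambda\sum_je_j\,\mathbb Ef(X+j)+O(\beta).$$

In particular $\|\nu-\mathcal P_0\|=O(\varepsilon+\beta)$. So each $\mathbb Ef(X+j)$ may be replaced by $\int f\,d\mathcal P_j$, at a total cost $O(\beta)$. Finally, integrating Stein's equation against $\mathcal P_j$ gives $-j\int f\,d\mathcal P_j=\mathcal P_j(E)-\mathcal P_0(E)$. □

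LEMMA 4.2. *Assume (8), with $\mathcal K$ the family of linked sets of size at most $L$. Suppose that $NW(A)\to\ell_A\in[0,\infty]$ for each $A\in\mathcal K(\eta)$. If some $\ell_A$ is infinite, then $X\to\infty$ in $\mathbb P$-probability. Otherwise, for $s\in[0,1]$,*

$$\mathbb Es^X\to\exp\Big(\sum_{A\in\mathcal K(\eta)}\frac{\ell_A}{X(A)}\,(s^{X(A)}-1)\Big).$$

PROOF. Take for $f$ the indicator of $\{i+X(A)\}$ in (7). This gives $i+X(A)\ge NW(A)(\mathbb P(X=i)-O(z))$, which proves the first claim. For the second, let $G(s)=\mathbb Es^X$ and take $f(i)=s^{i-1}$. Then $G'(s)=G(s)\sum_A\ell_As^{X(A)-1}+o(1)$ uniformly on $[0,1]$. Integrate this equation from $G(1)=1$. □

LEMMA 4.3. *Consider one of (K1)–(K3), and let $\nu$ be the law of $X$ under $\mathbb P$. If $b\le0$ or $b\to\infty$, then $\|\nu-\mathcal P_0\|\asymp\min\{1,\Gamma_n\}$.*

PROOF. By extracting subsequences, we may assume that $\Gamma_n\to0$ or that $\Gamma_n\ge c>0$.

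Suppose $\Gamma_n\to0$. By Lemma 2.4, Lemma 4.1 applies with $A_0=P$ and $\varepsilon=\Gamma_n$. In view of (14), it suffices to show that $|\sum e_j|\ge\Gamma_n/2$.

If $\eta$ is not clean and $b\to\infty$, then $\Gamma_n\ge e^{4b}z$, so $z=o(\Gamma_n)$. Lemma 2.2(ii) gives

$$\sum e_j\ge\Gamma_n-O(z)\ge\Gamma_n/2.\tag{16}$$

If $\eta$ is clean or $b\le0$, then $\Gamma_n=z$ and $W(P\cup U)\le W(P)W(U)$ for $U$ disjoint from $B$. Let $S=O(z)$ be the total weight of the sets of $\mathcal K$ which avoid $B$ and are at distance at most $2r$ from $P$. If $P\cup U\in\mathcal K(\eta)$, every cluster of $U$ is such a set. So the first sums in (15) add up to at most $e^S-1$. The second sums include the singletons of $B$ and add up to at least $S+|B|z$. Hence $\sum e_j\le-|B|z+O(z^2)\le-\Gamma_n/2$.

Suppose now $\Gamma_n\ge c$, which excludes (K1). In (7), take $f=\mathbb 1_{[0,K]}$ and keep only $P$ and the maximizer of Lemma 2.2(ii). We get

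$$\mathbb E[X;X\le K]\ge\lambda(1+c)\big(\mathbb P(X\le K-L)-o(1)\big).$$

For large fixed $K$, this prevents any subsequence of $\nu$ from converging to $\mathcal P_0$. □

From now on $G(s)=\mathbb E_\mu s^X$. We shall use the following remark twice. Suppose that

$$G(s)=e^{\lambda(s-1)}+O(\varepsilon)\qquad\text{uniformly on }|s|=2.\tag{17}$$

Cauchy's formula gives $|\mu(X=i)-\mathcal P_0(i)|\le C2^{-i}\varepsilon$, so $D_n=O(\varepsilon)$. If moreover $D_n=o(\varepsilon)$, then by dominated convergence each moment of $X$ equals that of $\mathcal P_0$ up to $o(\varepsilon)$.

PROOF OF THEOREM 3.2. We are in (K1). Apply Lemma 4.1 with $A_0=P$ and $\varepsilon=z$. By Lemma 2.4, up to $O(z^2)$ only the sets $P\cup\{x\}$ contribute to the first sums of (15), and only singletons to the second.

We have $X(\{x\})=\mathbb 1_{k=1}$. Also $X(P\cup\{x\})\le2$. Indeed, if $t\ne0$ and $P+t\subset P\cup\{x\}$, then in the lexicographic order either $x=\max P+t>\max P$ or $x=\min P+t<\min P$, so $x$ determines $t$. It follows that $e_1+e_2=zu(b)+O(z^2)$, $e_2=zv(b)+O(z^2)$ and $\sum_{j\ge3}|e_j|=O(z^2)$. This proves (12).

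The norm in (12) vanishes exactly when $u(b)=v(b)=0$. For $k\ge2$ this is the stated condition. For $k=1$ we have $Y\ne\varnothing$, so we must show that the norm never vanishes. Write $P=\{x_0\}$. If $x_0=0$, then $u=-|B|$. If $x_0\ne0$, then $B$ is not symmetric about $x_0$, so some $x\notin B$ has $2x_0-x\in B$. The ball $x-x_0+B$ then contains $x_0$, so $x\notin Y$. Hence $u-v=\sum_{x\notin B\cup Y}e^{4bc(x)}>0$.

For (13), let $Z(\zeta,s)$ be the partition function obtained by giving each cluster the activity $\omega(A)=W(A)(\zeta/z)^{|A|}s^{X(A)}$. Then $G(s)=Z(z,s)/Z(z,1)$. We use the Kotecký–Preiss theorem ([15]; [13], Theorem 5.4): if

$$\sum_{A':\ \operatorname{dist}(A,A')\le2r}|\omega(A')|e^{|A'|}\le|A|\qquad\text{for every linked }A,$$

then the cluster expansion of $\log Z$ converges absolutely and $|\log Z|\le\sum_A|\omega(A)|e^{|A|}$. Here $|\omega(A)|\le(C|\zeta|)^{|A|}$ for $|s|\le3$. So, for some constant $\zeta_0>0$, $\log Z$ is holomorphic and $O(N)$ on $|\zeta|<\zeta_0$, $|s|<3$.

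The function $\partial_s^2\log Z=\partial_s^2Z/Z-(\partial_sZ/Z)^2$ vanishes to order at least $k_2$ at $\zeta=0$. By Schwarz's lemma, $(\log G)''=O(Nz^{k_2})=O(z^{k_2-k})$ for $|s|\le2$. Also $\mathbb E_\mu X\to\lambda$ by (7). Hence (17) holds with $\varepsilon$ equal to the right-hand side of (13). As $N^{-1}\asymp z^k$, the upper bound follows.

Suppose that $D_n+N^{-1}=o(\varepsilon)$ along a subsequence. By the remark after (17), $\mathbb E_\mu X-\lambda$ and $(\log G)''(1)$ are $o(\varepsilon)$. So $\varepsilon\sim z^{k_2-k}$, and $k_2<2k$. But then the coefficient of $\zeta^{k_2}$ in $\partial_s^2\log Z(\zeta,1)$ is that in $\partial_s^2Z(\zeta,1)$, which is at least a positive constant times $N$. Thus $(\log G)''(1)\asymp Nz^{k_2}\asymp\varepsilon$, a contradiction. □

PROOF OF THEOREM 3.1. By extracting subsequences, it suffices to treat three cases.

*Case 1: $b\le0$.* Here $\min\{1,\Gamma_n\}=\min\{1,z\}$ by (3). By (2), $|b|\gamma\le|a|k$, so $\Xi_n\le e^{2a}\le z$. If $z\to0$, apply Lemma 4.3. If $z$ stays away from $0$, note that

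$$\mu(0\in\sigma)\ge z\,\mu(0\text{ and its neighbors are negative})\ge z\big(1-(\mathcal V+1)\mu(0\in\sigma)\big).$$

So $\mu(0\in\sigma)$ stays away from $0$. By (5) and Fatou's lemma, so does $D_n$.

*Case 2: $b\ge0$ is bounded.* Then $\Gamma_n+\Xi_n\asymp z\to0$, and all the claims follow from (12). This is the only case in which resonance can occur.

*Case 3: $b\to\infty$.* If $d=1$, then $\Xi_n=O(z)$ and Lemma 4.3 concludes. Let $d\ge2$. We have $\|\nu^--\mathcal P_0\|\asymp\min\{1,\Gamma_n\}$ by Lemma 4.3, and the error in (11) is $o(z)$. This settles the case $e^{2aN}=o(\min\{1,\Gamma_n\})$.

We may therefore assume $\min\{1,\Gamma_n\}=O(e^{2aN})$. By (4), this implies $|a|N\le2\log N$. Hence $\theta\asymp e^{2aN}$ and $\limsup\theta\le1/2$.

Given $\Omega^+$, the set of negative vertices has the law $\mathbb P$ of (K2) with $a$ replaced by $-a$, and $X$ counts in this set the copies of the reversed configuration $-\eta$. For $|A|\le L$, the corresponding weights $\overline W$ satisfy

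$$N\overline W(A)=\lambda e^{-2b(\gamma(A)-\gamma)}(1+O(|a|)),\tag{18}$$

and (8) holds for them. Sets of perimeter at most $2\gamma$ have at most $L$ vertices. If $P\ne B$, the sets attaining $\bar\gamma_1$ are linked, since deleting a cluster which avoids $B$ lowers the perimeter. If $P=B$, then $\bar\gamma_1=0$ and $X\ge N-|B||V_n\setminus\sigma|$, so $\nu^+\to\delta_\infty$ by (8).

*Subcase $\kappa=0$.* The upper bound follows from (11). We must rule out $D_n=o(\theta)$. By Lemma 4.2, we may assume that the generating functions of $\nu^\pm$ converge on $[0,1)$ to limits $G^\pm$. Each limit is either $0$ or the exponential of a polynomial vanishing at $1$. By (18), the limit of $\nu^+$ is $\delta_\infty$ if $\bar\gamma_1<\gamma$, is $\delta_0$ if $\bar\gamma_1>\gamma$, and has mean at least $2\lambda$ if $\bar\gamma_1=\bar\gamma_2=\gamma$. So $G^+\ne e^{\lambda(s-1)}$.

Suppose $D_n=o(\theta)$. If $\Gamma_n\to0$, then $\Gamma_n=O(\theta)$. Divide (11) by $\theta$, apply Lemma 4.1 to $\nu^-$, and extract a subsequence along which the finitely many numbers $(1-\theta)e_j/\theta$ converge. We obtain $G^+(s)=q(s)e^{\lambda(s-1)}$, where $q$ is a polynomial with $q(1)=1$. Then $G^+$ is an exponential, so $q$ has no complex zero. Hence $q=1$, a contradiction.

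If $\Gamma_n$ stays away from $0$, we may assume $\theta\to\theta_0\in(0,1/2]$. Then $(1-\theta_0)G^-+\theta_0G^+=e^{\lambda(s-1)}$, and $G^-\ne e^{\lambda(s-1)}$ by Lemma 4.3. This is impossible, because exponentials of distinct polynomials vanishing at $1$ are linearly independent.

*Subcase $\kappa>0$.* By Lemma 2.2(iii), $\eta$ is not clean, so $z=o(\Gamma_n)$. The set $A_0$ attaining $\bar\gamma_1=\gamma$ is unique. It contains only one copy of $-\eta$, since a second copy would yield another minimizer by translation. By (18), Lemma 4.1 applies to $\nu^+$ with $\varepsilon=e^{-2b\kappa}$. It gives a sequence $\bar e$ such that

$$\|\nu^+-\mathcal P_0-\Sigma(\bar e)\|=O(\varepsilon^2+|a|),\qquad\sum j|\bar e_j|=O(\varepsilon).$$

Moreover $\sum\bar e_j\ge\varepsilon/2-O(z)$. Indeed, either a set attaining $\bar\gamma_2$ is linked and appears in (15), or $\kappa=\mathcal V$ and $\varepsilon=O(z)$.

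If $\Gamma_n$ stays away from $0$, then $D_n\asymp1$, because $\nu^+\to\mathcal P_0$. Suppose $\Gamma_n\to0$. Since $\theta\varepsilon\asymp\Xi_n$ and $\theta|a|=O(1/N)=o(\Gamma_n)$, we get

$$D_n=\|\Sigma((1-\theta)e+\theta\bar e)\|+o(\Gamma_n+\Xi_n).$$

By (16), the sum of the sequence $(1-\theta)e+\theta\bar e$ is of exact order $\Gamma_n+\Xi_n$. Now (14) gives $D_n\asymp\Gamma_n+\Xi_n$. □

**5. Proof of Theorem 3.3.** Here $d=1$ and $a\to0$. Put

$$h=-2a,\quad y=e^{-2b},\quad w=y^m,\quad t_L=y^{m-2c_L},\quad t_R=y^{m-2c_R}.$$

By (2), $y^\gamma\sim\lambda/n$. So $z\sim y^{\mathcal V}$, $w^2=O(z)$ and $n^{-\alpha}\asymp\max\{1/n,w,wt_R\}$.

Suppose first that $c_R=m$. Then $\alpha=0$, and we must show that convergence fails. The last $\rho$ vertices of $B$ belong to $P$. Adding to $P$ the next zero, one or two vertices gives three sets $A$ with $nW(A)\to\lambda$. By (10) and the Griffiths inequality, $\mu(F_A)\ge1/2-o(1)$. So (7) gives

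$$\mathbb E_\mu[X;X\le K]\ge3\lambda\big(1/2-\mu(X>K-k-2)\big)-o(1).$$

For large $K$, this excludes convergence to $\mathcal P(\lambda)$.

From now on $c_R<m$, so $\eta$ is not constant. A configuration of $\mathbb Z$ has *type* $(i,j)\in\{-,+\}^2$ if it equals $i$ far to the left and $j$ far to the right. Let $\eta_{ij}$ be the configuration equal to $i$ on the left of $B$, to $\eta$ on $B$ and to $j$ on the right. Its number of bad edges is

$$\gamma_{ij}=\gamma+\mathbb 1_{i=+}(m-2c_L)+\mathbb 1_{j=+}(m-2c_R).$$

Call $(i,j)$ *regular* unless $i=+$ and $c_L=0$, or $j=+$ and $c_R=0$.

LEMMA 5.1. *A configuration of type $(-,+)$ or $(+,-)$ has at least $m$ bad edges, with equality exactly when it is a* step*, that is, when it changes sign once. A configuration of type $(i,j)$ which equals $\eta$ on $B$ has at least $\gamma_{ij}$ bad edges. If $(i,j)$ is regular, equality holds only for $\eta_{ij}$.*

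PROOF. The edges form the $m$ lines $x+v\mathbb Z$, $1\le v\le\rho$. For types $(-,+)$ and $(+,-)$, each line changes sign, which gives the first claim. On each line, $\eta_{ij}$ has the fewest sign changes compatible with the constraints, which gives the second.

Consider another minimizer, say with a first vertex $x$ of sign $-j$ on the right of $B$. Each of $x-1,\dots,x-\rho$ has sign $-j$, since otherwise some line would have two superfluous changes. So these are the last $\rho$ vertices of $B$. This means $c_R=m$ if $j=-$, and $c_R=0$ if $j=+$. The left side is treated in the same way. □

The inequality $\gamma_{-+}\ge m$, and Lemma 2.2(i) applied to a long interval $U$ adjacent to $B$, give

$$t_R=O(nw),\qquad wt_R=O(\Delta_n)\to0.\tag{19}$$

Put $\chi=1$ if $\gamma_{-+}=m$, and $\chi=0$ otherwise. A step of type $(-,+)$ contains $\chi$ copies of $\eta$. Since $c_R<m$, the equality $\chi=1$ forces $c_L=0$. A step of type $(+,-)$ contains no copy, since a copy would force $c_R=0<c_L$.

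Let $Z(s)=\sum_\sigma W(\sigma)s^{X(\sigma)}$, $J_L=\operatorname{diag}(1,t_L)$ and $J_R=\operatorname{diag}(1,t_R)$. Matrices of size two are indexed by $(-,+)$.

LEMMA 5.2. *There is a $2\times2$ matrix $\Lambda(s)$, holomorphic in $s$ and real for real $s$, such that $Z(s)=\operatorname{Tr}\Lambda(s)^n+O(2^{-n})$ for $|s|\le3$. Uniformly in $s$:*

(a) $\Lambda_{--}=1+O(z)$, $\Lambda_{++}=1+O(h+z)$, $\Lambda_{+-}\sim w$ *and* $\Lambda_{-+}=w(s^\chi+o(1))$.

(b) *The difference $g=\Lambda_{--}-\Lambda_{++}$ satisfies $g(1)=h(1+O(h+y))$.*

(c) *$\Lambda'=(\lambda/n)J_LQJ_R$, where $Q$ is bounded and $Q_{ij}\to1$ for regular $(i,j)$. Moreover $Q_{--}=1+S(s)+O(z+wt_R)$, where $S(s)=O(\Delta_n)$, and $S(1)\ge\Delta_n$ if $\eta$ is not clean.*

PROOF. We have $Z=\operatorname{Tr}T^n$ for the following transfer matrix $T$ on words of length $\ell=|B|$. A transition deletes the first letter and appends a new one. Its weight has a factor $e^{-h}$ if the new letter is $+$, a factor $y$ for each disagreement with the $\rho$ preceding letters, and a factor $s$ if the new word is $\eta$.

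An *excursion* is a path between constant words with no constant word in between. Let $(K_l)_{ij}$ be the total weight of the excursions of length $l$ from $i$ to $j$. Thus $K_1=\operatorname{diag}(1,e^{-h})$. Any $\ell$ consecutive transitions ending at a nonconstant word carry a factor $y$. So the restriction $T_0$ of $T$ to nonconstant words has spectral radius $o(1)$, and an excursion with $q$ bad edges has length at most $(q+1)\ell$. Hence, for fixed $C$ and $q$,

$$\sum_{\text{excursions with at least }q\text{ bad edges}}C^{\text{length}}\,|\text{weight}|=O(y^q).\tag{20}$$

In particular $\sum_{l\ge2}C^l\|K_l\|=O(y)$. By the contraction principle, the equation

$$\Lambda=K_1+\sum_{l\ge2}K_l\Lambda^{1-l}\tag{21}$$

has a unique solution with $\|\Lambda-I\|\le1/2$. It is holomorphic in $s$ and $h$. Since $I=\sum_{l\ge1}K_l\Lambda^{-l}$, we have

$$I-\sum_{l\ge1}K_l\xi^l=\Big(\sum_{l\ge1}K_l\Lambda^{-l}\sum_{i=0}^{l-1}(\xi\Lambda)^i\Big)(I-\xi\Lambda),$$

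and the first factor on the right is $I+O(y)$ for $|\xi|\le2$. By the Schur complement formula, $\det(I-\xi T)=\det(I-\xi T_0)\det(I-\sum K_l\xi^l)$. So the eigenvalues of $T$ of modulus at least $1/2$ are those of $\Lambda$, with multiplicity. This gives the formula for $Z$.

(a) For $i\ne j$ we have $|(\Lambda^{-l})_{ij}|\le C^l|\Lambda_{ij}|$, while $(\Lambda^{-l})_{jj}=1+O(C^l(h+y))$. By (20), (21) and Lemma 5.1, $\Lambda_{ij}$ equals the weight of the step of type $(i,j)$ plus $o(w)+O(y|\Lambda_{ij}|)$. This gives the off-diagonal entries. The diagonal ones follow, because an excursion from $i$ to $i$ of length at least $2$ has at least $\mathcal V$ bad edges.

(b) Keep $y$ fixed and let $h$ vary. At $h=0$ and $s=1$, equation (21) is invariant under spin reversal, so $g=0$. Differentiating (21) gives $\partial_h\Lambda=\partial_hK_1+O(y)$, and (b) follows.

(c) Put $\widehat K_l=(n/\lambda)J_L^{-1}K_l'J_R^{-1}$. Differentiating (21) in $s$ gives

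$$Q=\sum_{l\ge2}\widehat K_l\,(J_R\Lambda^{1-l}J_R^{-1})-\sum_{l\ge2}\sum_{i=1}^{l-1}(J_L^{-1}K_l\Lambda^{-i}J_L)\,Q\,(J_R\Lambda^{i-l}J_R^{-1}).$$

The entries of $K_l'$ count excursions with a marked copy of $\eta$, and each $\eta_{ij}$ forms a single excursion. By Lemma 5.1 and (20), $\sum C^l\|\widehat K_l\|=O(1)$. For regular $(i,j)$, the unique minimizer $\eta_{ij}$ contains only one copy of $\eta$, so $\sum_l(\widehat K_l)_{ij}\to1$. Write $\sum_l(\widehat K_l)_{--}=1+S(s)$. The term $1$ comes from $P$, and the bounds on $S$ follow from Lemma 2.2(i) and (20).

It remains to control the conjugations. Up to factors $C^l$, the matrix $J_R\Lambda^{-l}J_R^{-1}$ has entries

$$\begin{pmatrix}1+O(z)&O(y^{2c_R})\\O(wt_R)&1+O(h+z)\end{pmatrix}.$$

The matrices $J_L^{-1}K_l\Lambda^{-i}J_L$, summed in absolute value with factors $C^l$, have entries

$$\begin{pmatrix}O(z)&O(wt_L)\\O(y^{2c_L})&O(z)\end{pmatrix}.$$

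So the first row of $Q$ is $O(1)+o(\|Q\|)$, and then so is the second. Hence $Q$ is bounded. Substituting this bound in the equation for $Q$ gives the remaining claims. □

We now finish the proof of Theorem 3.3. By Lemma 5.2 and (19),

$$g(s)=h(1+O(h+y))-\frac\lambda n\int_s^1(Q_{--}-t_Lt_RQ_{++})=h(1+o(1))+O(n^{-\alpha}).\tag{22}$$

The eigenvalues of $\Lambda$ are $\Lambda_{1,2}=\frac12(\operatorname{Tr}\Lambda\pm\delta)$, where $\delta=(g^2+4\Lambda_{-+}\Lambda_{+-})^{1/2}$. For $s\in[1/2,1]$ we take $\delta>0$, and then $w=O(\delta)$. The matrix $\Pi=\Lambda^{n-1}/\operatorname{Tr}\Lambda^{n-1}$ equals $\frac12I+\frac\vartheta\delta(\Lambda-\frac12(\operatorname{Tr}\Lambda)I)$, where

$$\vartheta=\frac{\Lambda_1^{n-1}-\Lambda_2^{n-1}}{\Lambda_1^{n-1}+\Lambda_2^{n-1}}=\tanh\big((1+o(1))n\delta/2\big).$$

Put $\pi=\Pi_{++}=\frac12(1-g\vartheta/\delta)$ and $\psi=G'/(\lambda G)$. Since $(\operatorname{Tr}\Lambda^n)'=n\operatorname{Tr}(\Lambda'\Lambda^{n-1})$, we have, up to an exponentially small error,

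$$\psi\operatorname{Tr}(\Lambda\Pi)=(1-\pi)Q_{--}+t_Lt_R\pi Q_{++}+\frac\vartheta\delta\big(t_RQ_{-+}\Lambda_{+-}+t_LQ_{+-}\Lambda_{-+}\big).\tag{23}$$

The terms with irregular indices tend to $0$. So, uniformly on $[1/2,1]$,

$$\psi=(1+o(1))\big[1-\pi+t_Lt_R\pi+(t_L+t_R)w\vartheta/\delta\big]+o(1).\tag{24}$$

If $D_n\to0$, then $\psi\to1$ on $[1/2,1)$. Conversely, if $\psi\to1$ uniformly on $[1/2,1]$, then $D_n\to0$. By extracting subsequences, it suffices to consider the two following regimes.

*First regime: $h=O(n^{-\alpha})$.* By (22), $\delta=O(n^{-\alpha})$.

Suppose $c_R<m/2$. Then $t_L,t_R\to0$ and $\psi=1-\pi+o(1)$. If $nw$ is bounded, then so is $n\delta$, and $\vartheta$ stays away from $1$. Otherwise $g=O(w)$, and $|g|/\delta$ stays away from $1$. In both cases $\limsup\psi<1$.

Suppose $c_R>m/2$. Then $t_R\to\infty$. By (19), $nw\to\infty$, $\vartheta\to1$ and $\delta=O(wt_R)$. So the last term in the bracket of (24) stays away from $0$. If $\psi\to1$, this term is bounded, which forces $\delta/w\to\infty$. Now $g\ge-O(1/n)$ by (22), because $t_Lt_RQ_{++}$ is positive or tends to $0$. Hence $g/\delta\to1$ and $\pi\to0$. Then (24) gives $\liminf\psi>1$, a contradiction.

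Suppose $c_R=m/2$. Then $t_R=1$, $\gamma=\gamma_{-+}\ge m$ and $n^{-\alpha}\asymp w$. We may assume that $h/w\to x\in[0,\infty)$. If $c_L=m/2$, then $\psi=1+2w\vartheta/\delta+o(1)$ stays away from $1$. If $c_L<m/2$, then

$$2\psi-1=(g+2w)\vartheta/\delta+o(1).$$

For $\gamma>m$, the exceptional case, we have $\chi=0$, $nw\to\infty$ and $g/w\to x$. The right-hand side tends uniformly to $(x+2)/\sqrt{x^2+4}$, which equals $1$ if and only if $x=0$.

For $\gamma=m$ we have $\chi=1$, $nw\to\lambda$ and $g/w\to x+s-1$. The limit is then

$$\sqrt{1+4x/q^2}\,\tanh(\lambda q/2),\qquad q=\sqrt{(x+s-1)^2+4s}.$$

This function of $q>0$ is analytic. For large $q$, it is less than $1$ if $x=0$ and greater than $1$ if $x>0$. So it cannot equal $1$ on an interval.

Thus, in the first regime, $D_n\to0$ exactly when $\eta$ is exceptional and $n^\alpha h\to0$.

*Second regime: $n^\alpha h\to\infty$.* Here $\varepsilon^+\asymp\Delta_n+wt_R/h$ and $\varepsilon^-\asymp w^2/h^2+e^{-nh}$. Their sum $\varepsilon$ tends to $0$, and $1/n=O(z)=O(\varepsilon^+)$. For complex $|s|\le2$, (22) gives $g\sim h$. We choose the branch $\delta=g+O(w^2/h)$, so that $\Lambda_1=1+O(z+w^2/h)$.

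Direct differentiation shows that $n\Lambda_1'/\lambda$ is the right-hand side of (23) with $\vartheta$ replaced by $1$, and hence with $\pi=O(w^2/h^2)$. Therefore $n\Lambda_1'/\Lambda_1=\lambda+O(\varepsilon)$. Next,

$$|\Lambda_2/\Lambda_1|^n+1/n\asymp e^{-nh}+1/n.\tag{25}$$

Indeed $|\Lambda_2/\Lambda_1|^n=e^{-nh(1+o(1))}$, which suffices if $nh\ge2\log n$. Otherwise $nw=o(\log n)$. Since $nw$ has the order of a power of $n$, it is bounded, and so is $t_R$ by (19). Then (22) gives $n\log(\Lambda_1/\Lambda_2)=nh+O(1)$, and (25) follows.

Consequently $G(s)=(\Lambda_1(s)/\Lambda_1(1))^n(1+O(\varepsilon))$ satisfies (17), and $D_n=O(\varepsilon)$.

By the remark after (17), the lower bound follows whenever $|\mathbb E_\mu X-\lambda|\asymp\varepsilon$. Take $s=1$. Writing $2\pi=(1-\vartheta)+\vartheta(1-g/\delta)$, we see that $\pi+1/n\asymp\varepsilon^-+1/n$ and $\pi=O(w^2/h^2+e^{-nh/2})$. With (19), the latter bound gives $t_Lt_R\pi=o(wt_R/h)$. Also

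$$\operatorname{Tr}(\Lambda\Pi)=\Lambda_{--}-g\pi+O(w^2/h)=1+O(z)+o(\varepsilon).$$

So (23) becomes

$$\frac{\mathbb E_\mu X}{\lambda}-1=S(1)+\frac wh\big(t_RQ_{-+}+t_LQ_{+-}\big)-\pi+O(z)+o(\varepsilon).$$

If $\varepsilon^+=o(\varepsilon^-)$, the term $-\pi$ dominates and has order $\varepsilon$.

If $\varepsilon^-=o(\varepsilon^+)$ and $\eta$ is not clean, then $z=o(\Delta_n)$ and $Q_{-+}\to1$, while $t_LQ_{+-}$ is positive or $o(t_R)$. The first two terms dominate and have order $\varepsilon$.

Finally, let $\eta$ be clean. Then $\varepsilon^+=z+o(\varepsilon^-)$. Along subsequences, either $\varepsilon^+=o(\varepsilon^-)$, which has been treated, or $\varepsilon\asymp z$. In the latter case we use $\mu(0\in\sigma)\ge z/(1+z)$, which follows from (3). By (5), $\lambda-\mathbb E_\mu X\ge\lambda z/(1+z)$. □
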